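\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Smallest Operator Systems and Numerical Range Dilations}
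\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some matrices $A$ have the property that every operator with numerical range inside that of $A$ dilates to $A\otimes I$. Examples were found by Mirman, Ando, Arveson, Choi and Li, and Li and Poon. We determine all such matrices: after removing a redundant direct summand, the span of $I,A,A^*$ must contain a Hermitian matrix of rank one. Equivalently, we determine all three-dimensional convex cones whose smallest operator system has a finite-dimensional realization. They are the cones over epigraphs of rational operator convex functions. For cones of arbitrary dimension we prove that such a realization can only exist if the extreme rays form a family of dimension at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $W(\cdot)$ denote the numerical range, and let $A$ be a complex square matrix. A Hilbert space operator $B$ \emph{dilates to} $A\otimes I$ if $B=V^*(A\otimes I)V$ for an isometry $V$. This forces $W(B)\subseteq W(A)$. We say that $A$ has the \emph{dilation property} if the converse holds for every $B$. Several classical theorems establish this property: for normal $3\times3$ matrices it is due to Mirman \cite{mirman}, for the $2\times 2$ Jordan block to Ando \cite{ando} and Arveson \cite{arveson}, and for all $2\times2$ and all unitarily reducible $3\times3$ matrices to Choi and Li \cite{cl1,cl2}.

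The same property appears in free semialgebraic geometry. Each convex cone $C$ is the first level of a smallest operator system $C^{\min}$. The dilation property says that $I,\operatorname{Re}A,\operatorname{Im}A$ realize such a smallest system. Fritz, Netzer and Thom \cite{fnt} studied for which cones $C^{\min}$ can be realized by matrices, since these are the cones for which the usual semidefinite test for containment in a spectrahedron can be made exact. They showed that a polyhedral cone qualifies only if it is a simplex cone. They also noted that the cone over a disc qualifies, and expected non-polyhedral examples to be very rare.

The strongest results on the dilation property that we know of are those of Li and Poon \cite{lp}. They proved that it holds whenever $\spn\{I,A,A^*\}$ contains a Hermitian matrix of rank one, and they characterized it for direct sums of $1\times1$ and $2\times 2$ matrices. The general case remained open. In higher dimensions, negative answers are known for particular non-polyhedral cones, namely for cones of complex positive semidefinite matrices \cite{bn} and for cones over Euclidean balls \cite{ep}. Netzer \cite{netzer} recently showed that these systems are not even subhomogeneous.

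In this paper we characterize the dilation property for all matrices, by showing that the sufficient condition of Li and Poon is necessary, up to a redundant summand. Geometrically, we list all cones $C\subseteq \R^3$ for which $C^{\min}$ has a finite-dimensional realization. We also confirm the expectation from \cite{fnt} in every dimension: the extreme points of a base of such a cone form a set of dimension at most one. We do not obtain a complete list in dimension four and higher.

Our strategy resembles in part that of Berger and Netzer \cite{bn}. They rule out a realization of the system of decomposable matrices by passing to its second level, where membership becomes pointwise positivity of a $2\times2$ matrix polynomial, and by inspecting the faces and the algebraic boundary of a planar section. We use pointwise positive $2\times2$ pencils, which form the second level of the free dual of $C^{\min}$, to expose faces with only three extreme rays. The new ingredient is that the rank of a suitable realization must be additive on such faces. Since ranks can be read off from multiplicities of the boundary curve, this forces the curve to have a point of almost maximal multiplicity.

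\section{Preliminaries}

Throughout, $C\subseteq\R^d$ is a \emph{proper} cone, i.e.\ it is closed, convex, contains no line, and has an interior point $u$. We fix a linear form $\lambda$ for which $K=C\cap\{\lambda=1\}$ is a compact base of $C$. Its set of extreme points is $\ext K$. For standard facts on semialgebraic sets we refer to \cite{bcr}.

\subsection{Pencils and Smallest Operator Systems}

A \emph{pencil} of size $n$ is a linear map $L\colon\R^d\to\Her_n(\C)$. It is \emph{positive} if $L(x)\geqslant0$ for all $x\in C$. For $X=\sum_i x_i\otimes P_i\in\R^d\otimes\Her_s(\C)$ we set $L(X)=\sum_iL(x_i)\otimes P_i$, and we consider the cones
$$
\cS_s(L)=\{X\mid L(X)\geqslant0\},\qquad
C^{\min}_s=\Big\{\sum_i x_i\otimes v_iv_i^*\Bigm| x_i\in C,\ v_i\in\C^s\Big\}.
$$
The cone $C_s^{\min}$ is closed and has $u\otimes I_s$ as an interior point \cite{fnt}. In its definition the $x_i$ may be taken on extreme rays of $C$. A positive pencil $F$ of size $s$ defines a nonnegative linear functional on $C_s^{\min}$ by $\langle F,x\otimes vv^*\rangle=v^*F(x)v$.

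\begin{definition}
A pencil $L$ \emph{defines} $C$ if $L(u)>0$ and $\cS_1(L)=C$. If such a pencil exists, $C$ is a \emph{spectrahedron}. If moreover $\cS_s(L)=C_s^{\min}$ for all $s$, then $L$ is a (finite-dimensional) \emph{realization} of $C^{\min}$.
\end{definition}

Replacing $L$ by a congruent pencil, one can always achieve $L(u)=I$. We will work with the operator
$$
L_X\colon \Mat_{n,s}(\C)\to\Mat_{n,s}(\C),\qquad W\mapsto\sum_iL(x_i)WP_i,
$$
which is self-adjoint for the trace inner product and has the matrix $\sum_iL(x_i)\otimes P_i^T$. The cone $C_s^{\min}$ is invariant under transposing the $P_i$. So a pencil with $L(u)>0$ is a realization if and only if $C_s^{\min}=\{X\mid L_X\geqslant0\}$ for all $s$. If $L$ is positive and $X=\sum_ix_i\otimes v_iv_i^*$ with $x_i\in C$, then $\langle W,L_XW\rangle=\sum_i(Wv_i)^*L(x_i)Wv_i$, and hence
\begin{equation}\label{eq:kernel}
\ker L_X=\{W\mid Wv_i\in\ker L(x_i)\text{ for all }i\}.
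\end{equation}

\begin{lemma}\label{lem:boundary}
A positive pencil $L$ with $L(u)>0$ is a realization if and only if $L_X$ is singular for every $s$ and every $X\in\partial C_s^{\min}$.
\end{lemma}
\begin{proof}
If $L$ is a realization and $L_X>0$, then $X$ is an interior point of $C_s^{\min}$. If $L$ is not a realization, there is $Y\notin C_s^{\min}$ with $L_Y\geqslant0$. The open segment from $u\otimes I_s$ to $Y$ contains a point $X\in\partial C_s^{\min}$, and $L_X>0$.
\end{proof}

\begin{remark}\label{rem:dictionary}
Assume that $S=\spn\{I,A,A^*\}$ has dimension three. Put $L=x_0I+x_1\operatorname{Re}A+x_2\operatorname{Im}A$ and $C=\cS_1(L)$. This is the cone of affine functions that are nonnegative on $W(A)$. The matrix $A$ has the dilation property if and only if every unital positive map on $S$ is completely positive \cite[Theorem 1.3]{lp}. By \cite[Theorem 3.22]{ptt}, this holds if and only if $L$ is a realization of $C^{\min}$.
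\end{remark}

\subsection{Boundary Curves and Multiplicities}\label{sec:curves}

In this subsection $d=3$, and $L$ is a pencil of size $n$ that defines $C$. Write
$$
\det L=\prod_p p^{k_p}
$$
up to a constant, with pairwise non-proportional irreducible real forms $p$. For $x\ne 0$ let $\mult_xp$ be the order of vanishing of $p$ at $x$, and put $\rho_p(x)=\deg p-\mult_xp\geq0$.

If $L(x)$ has a kernel of dimension $\kappa$, then $\det L(x+y)=O(|y|^\kappa)$, and along $y=\tau u$ the order of vanishing is exactly $\kappa$. Thus $\mult_x\det L=\kappa$, that is,
\begin{equation}\label{eq:rank}
\rk L(x)=\sum_pk_p\,\rho_p(x).
\end{equation}
For distinct $x,y\in K$, restricting $p$ to the line through $x$ and $y$ shows that
\begin{equation}\label{eq:bezout}
\mult_xp+\mult_yp\leq\deg p,
\end{equation}
unless $p$ is the linear form defining this line.

The determinant vanishes on $\partial C$ and nowhere in the interior of $C$. We call a factor $p$ \emph{active} if it has infinitely many zeros on $\partial K$. The active linear factors correspond to the edges of $K$. The product $h$ of all active factors is the \emph{boundary polynomial} of $C$. It vanishes on $\partial C$, and by B\'ezout's theorem it divides every form that does so. In particular it does not depend on $L$, up to scaling.

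Let $p$ be active and non-linear. Then
\begin{equation}\label{eq:positive}
\rho_p(x)\geq1\quad\text{for all }x\in K.
\end{equation}
Otherwise $p$ would be an irreducible form in two variables, hence a definite quadratic form in these, with only one zero in $K$. Moreover, the curve defined by the square-free part of $\det L$ has finitely many singular points, and it coincides with $\partial K$ near every other point of $\partial K$. So there is an open arc in $\partial K\cap\{p=0\}$ which avoids these singular points and has nowhere vanishing curvature. We call it a \emph{regular arc} of $p$. On a regular arc of $p$ no other factor vanishes, and $\rk L(x)=n-k_p$.

Finally, $h$ is hyperbolic with respect to $u$, because it divides $\det L$. This means that $h(u)\neq0$ and that $\tau\mapsto h(x+\tau u)$ has only real roots for all $x\in\R^3$. The following theorem therefore applies.

\begin{theorem}[Helton and Vinnikov \cite{hv}, see also \cite{lpr}]\label{thm:hv}
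If a ternary form $h$ is hyperbolic with respect to $u$ and $h(u)=1$, then $h=\det M$ for a real symmetric pencil $M$ of size $\deg h$ with $M(u)=I$.
\end{theorem}

For the boundary polynomial, such a pencil $M$ defines $C$. Indeed, both $C$ and $\cS_1(M)$ are the closure of the connected component of $u$ in $\{h\neq0\}$.

\subsection{Cones over Epigraphs}

Let $C'\subseteq\R^m$ be a proper cone, let $a_1,\ldots,a_k\in\R$ and $\mu_1,\ldots,\mu_k\in C'$. Set
\begin{equation}\label{eq:f}
J=\{t\in\R\mid a_it<1\text{ for all }i\},\qquad f(t)=\sum_{i=1}^k\frac{t^2}{1-a_it}\,\mu_i .
\end{equation}
We denote by $E(f,J)\subseteq\R^{m+2}$ the closed convex cone generated by all $(1,t,y)$ with $t\in J$ and $y-f(t)\in C'$. For $C'=\R_{\geq0}$ the next statement is the theorem of Li and Poon \cite{lp}, and the proof is their Schur complement argument.

\begin{proposition}\label{prop:epi}
If $(C')^{\min}$ has a realization and $C=E(f,J)$ contains no line, then $C^{\min}$ has a realization.
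\end{proposition}
\begin{proof}
By adding a term with $\mu_i=0$ we may assume that some $a_i$ is zero. Let $L'$ be a realization of $(C')^{\min}$, let $B=(L'(\mu_1)^{1/2},\ldots,L'(\mu_k)^{1/2})$, and put
$$
L(x_0,x_1,y)=\begin{pmatrix}L'(y)&x_1B\\x_1B^*&\bigoplus_i(x_0-a_ix_1)I\end{pmatrix}.
$$
At $(1,t,y)$ with $t\in J$, the Schur complement of the lower right block is $L'(y-f(t))$. So $L$ is positive, and it is positive definite on the interior of $C$. Thus $C_s^{\min}\subseteq\cS_s(L)$.

For the other inclusion it suffices by closedness to consider $X=(X_0,X_1,Y)$ with $L(X)>0$. Then $X_0>0$, and after a congruence we have $X_0=I$. Let $X_1=\sum_jt_jP_j$ be the spectral decomposition. All $t_j$ lie in $J$, and the Schur complement is $L'(Y')$, where $Y'=Y-\sum_jf(t_j)\otimes P_j$. Hence $Y'\in(C')^{\min}_s$. Since $C$ contains $(0,0,C')$, we obtain
$$
X=\sum_j(1,t_j,f(t_j))\otimes P_j+(0,0,Y')\in C_s^{\min}.
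$$
\end{proof}

\begin{example}\label{ex:epi}
Let $C'=\R_{\geq0}$. Up to an affine summand, the functions in \eqref{eq:f} are the rational operator convex functions on open intervals around $0$, see \cite{bs}. For $f=0$ and bounded $J$, the base of $E(f,J)$ is a triangle. For $f=t^2$ it is an ellipse, cut by at most two chords with a common endpoint. For $f=t^2/(1-t^2)$ on $(-1,1)$ it is bounded by the loop of a nodal cubic.
\end{example}

\section{Main Results}

Our first theorem says that in dimension three there are no further examples.

\begin{theorem}\label{thm:main}
For a proper cone $C\subseteq\R^3$ the following are equivalent:
\begin{itemize}
\item[(i)] $C^{\min}$ has a finite-dimensional realization.
\item[(ii)] $C$ is a spectrahedron, and its boundary polynomial $h$ has multiplicity $\deg h-1$ at some point $c\in K$.
\item[(iii)] $C$ is defined by a pencil which takes a value of rank one.
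\item[(iv)] $C$ is linearly isomorphic to $E(f,J)$, with $f$ and $J$ as in \eqref{eq:f} and $C'=\R_{\geq0}$.
\end{itemize}
\end{theorem}

For matrices this has the following consequence.

\begin{theorem}\label{thm:dilation}
A square matrix $A$ has the dilation property if and only if it is unitarily equivalent to $A_0\oplus A_1$, where $\spn\{I,A_0,A_0^*\}$ contains a Hermitian matrix of rank one and $W(A_1)\subseteq W(A_0)$. The summand $A_1$ may be absent.
\end{theorem}

The third theorem holds in every dimension.

\begin{theorem}\label{thm:curve}
Let $C\subseteq\R^d$ be a proper cone defined by a pencil $L$. If the semialgebraic set $\ext K$ has dimension at least two, then $\cS_4(L)\neq C_4^{\min}$. So if $C^{\min}$ has a finite-dimensional realization, then $\dim\ext K\leq1$.
\end{theorem}

The main work is the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:main}. We first choose a good realization and prove that its rank is additive on certain faces. Both steps work for all $d$. We then apply this to the edges of $K$, and to conics that enclose $K$ and touch it in three points.

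For a realization $L$ of size $n$, consider the unital algebra
$$
\fa(L)=\{V\in\Mat_n(\C)\mid V\ker L(x)\subseteq\ker L(x)\text{ for all }x\in C\}.
$$
We call $L$ \emph{reduced} if every element of $\fa(L)$ commutes with every $L(x)$.

\begin{lemma}\label{lem:reduced}
If $C^{\min}$ has a realization, then it has a reduced one.
\end{lemma}
\begin{proof}
Among the realizations of smallest size $n$, choose one for which $\dim\fa(L)$ is maximal. For $X\in\partial C_s^{\min}$ the space $\ker L_X$ is nonzero, and by \eqref{eq:kernel} it is invariant under left multiplication by $\fa(L)$.

Suppose $0\neq R\in\fa(L)$ is nilpotent. Then each of these kernels contains some $W\neq0$ with $RW=0$. By Lemma \ref{lem:boundary}, the compression of $L$ to $\ker R$ is a realization of smaller size, which is impossible.

A finite-dimensional complex algebra without nonzero nilpotents is isomorphic to $\C^k$. So $\fa(L)$ has a basis of idempotents $Q_1,\ldots,Q_k$ with sum $I$ and $Q_iQ_j=0$ for $i\ne j$. Let $L_j$ be the compression of $L$ to $\im Q_j$, and put $L'=L_1\oplus\cdots\oplus L_k$. This pencil has size $n$. If $0\neq W\in\ker L_X$, then $0\ne Q_jW\in\ker L_X$ for some $j$, so $(L_j)_X$ is singular. Hence $L'$ is a realization, again by Lemma \ref{lem:boundary}. The algebra $\fa(L')$ contains the $k$ block projections, and $\dim\fa(L')\leq k$ by the choice of $L$. It is therefore spanned by these projections, and $L'$ is reduced.
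\end{proof}

The next proposition is the central step. The perturbation in its proof is of the kind used to describe faces of spectrahedra \cite{rg} and dilations in free spectrahedra \cite{ehkm}.

\begin{proposition}\label{prop:additive}
Let $L$ be a reduced realization of size $n$, and let $F\neq0$ be a positive pencil of size $s$. Let $x_1,\ldots,x_k\in C$ be linearly independent, and let $0\neq v_i\in\ker F(x_i)$. Assume that $F$ has no other zeros on extreme rays: if $\xi$ spans an extreme ray of $C$ and $0\neq b\in\ker F(\xi)$, then $\xi\in\R x_i$ and $b\in\C v_i$ for some $i$. Then $X=\sum_ix_i\otimes v_iv_i^*$ satisfies
$$
\sum_{i=1}^k\rk L(x_i)=\rk L_X<ns.
$$
\end{proposition}
\begin{proof}
The functional $\langle F,\cdot\rangle$ is nonzero, nonnegative on $C_s^{\min}$, and vanishes at $X$. So $X$ is a boundary point and $\rk L_X<ns$. By \eqref{eq:kernel}, the image of the map
$$
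\bigoplus_{i=1}^k\im L(x_i)\to\Mat_{n,s}(\C),\qquad(e_1,\ldots,e_k)\mapsto\sum_ie_iv_i^*
$$
is the orthogonal complement of $\ker L_X$. It remains to show that this map is injective. So let $w_1,\ldots,w_k\in\C^n$ satisfy
\begin{equation}\label{eq:relation}
\sum_iL(x_i)w_iv_i^*=0 .
\end{equation}
We have to prove $L(x_i)w_i=0$ for all $i$.

The algebra $\fa(L)$ is cut out by finitely many of the linear conditions $Vz\in\ker L(y)$, where $y\in C$ and $z\in\ker L(y)$. Let $Z\in C_n^{\min}$ be the sum of the corresponding elements $y\otimes zz^*$. Then
$$
\ker L_Z=\fa(L)\qquad\text{and}\qquad\langle L,Z\rangle=0 .
$$
Put $Y=\sum_ix_i\otimes w_iv_i^*$ and
$$
X_\varepsilon=\begin{pmatrix}Z&\varepsilon Y\\\varepsilon Y^*&X\end{pmatrix}\in\R^d\otimes\Her_{n+s}(\C).
$$
At a block row $(V,W)$ with $V\in\Mat_n(\C)$ and $W\in\Mat_{n,s}(\C)$, the quadratic form of $L_{X_\varepsilon}$ takes the value
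$$
\langle V,L_ZV\rangle+\langle W,L_XW\rangle+2\varepsilon\operatorname{Re}\beta(V,W),\qquad
\beta(V,W)=\sum_i(Wv_i)^*L(x_i)Vw_i .
$$
If $W\in\ker L_X$, then $\beta(V,W)=0$ by \eqref{eq:kernel}. If $V\in\ker L_Z$, then $V$ commutes with all $L(x_i)$, and \eqref{eq:relation} gives
$$
\beta(V,W)=\tr\Big(W^*V\sum_iL(x_i)w_iv_i^*\Big)=0 .
$$
So $\beta$ descends to the quotients by the two kernels, on which $L_Z$ and $L_X$ are positive definite. Hence $L_{X_\varepsilon}\geqslant0$ for some $\varepsilon>0$. As $L$ is a realization, we can write
$$
X_\varepsilon=\sum_\nu\xi_\nu\otimes\begin{pmatrix}a_\nu\\b_\nu\end{pmatrix}\begin{pmatrix}a_\nu\\b_\nu\end{pmatrix}^{\!*},
$$
where each $\xi_\nu$ spans an extreme ray of $C$.

From $\langle L,Z\rangle=0$ we get $L(\xi_\nu)a_\nu=0$, and from $\langle F,X\rangle=0$ we get $F(\xi_\nu)b_\nu=0$. So whenever $b_\nu\neq0$, there is an $i$ with $\xi_\nu\in\R x_i$, $b_\nu\in\C v_i$ and $a_\nu\in\ker L(x_i)$. The upper right block now reads
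$$
\varepsilon\sum_ix_i\otimes w_iv_i^*=\sum_ix_i\otimes w_i'v_i^*\qquad\text{with }w_i'\in\ker L(x_i).
$$
The $x_i$ are linearly independent, so $\varepsilon w_i=w_i'\in\ker L(x_i)$.
\end{proof}

In the next two lemmas $d=3$, the pencil $L$ is a reduced realization of size $n$, and we use the notation of Section \ref{sec:curves}.

\begin{lemma}\label{lem:edge}
Let $[x,y]$ be an edge of $K$, and let $p$ be an irreducible factor of $\det L$ that does not vanish on the whole edge. Then $\mult_xp+\mult_yp=\deg p$. In particular, any two edges of $K$ have a common endpoint.
\end{lemma}
\begin{proof}
Let $m$ be the linear factor that belongs to the edge, with its sign chosen so that $m\geq0$ on $C$. Proposition \ref{prop:additive}, applied to the pencil $F=m$ of size one, yields
$$
\rk L(x)+\rk L(y)=\rk L(x+y)\leq n-k_m .
$$
By \eqref{eq:rank} this means
$$
\sum_{p\neq m}k_p\big(\rho_p(x)+\rho_p(y)\big)\leq\sum_{p\neq m}k_p\deg p .
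$$
By \eqref{eq:bezout} we have $\rho_p(x)+\rho_p(y)\geq\deg p$ for each $p\neq m$. So equality holds for each such $p$, which is the first claim. If $p$ belongs to another edge, it follows that $p$ vanishes at $x$ or at $y$.
\end{proof}

\begin{lemma}\label{lem:arc}
There is at most one non-linear active factor $p$. If it has degree at least three, then $\rho_p(c)=1$ for some $c\in K$.
\end{lemma}
\begin{proof}
Let $p,p'$ be non-linear active factors such that either $p\neq p'$, or $p=p'$ and $\deg p\geq3$. Choose disjoint regular arcs $\alpha$ of $p$ and $\alpha'$ of $p'$. By Lemma \ref{lem:conic} from the appendix, there is a positive pencil $F$ of size two that is singular at exactly three points $x\in\alpha$, $y\in\alpha'$ and $c$ of $K$. These points are linearly independent, and $F$ has rank one at each of them. Proposition \ref{prop:additive} gives
$$
(n-k_p)+(n-k_{p'})+\rk L(c)<2n,\qquad\text{that is,}\qquad\rk L(c)<k_p+k_{p'}.
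$$
If $p\neq p'$, this contradicts \eqref{eq:rank} and \eqref{eq:positive}. If $p=p'$, we obtain $k_p\rho_p(c)<2k_p$, and so $\rho_p(c)=1$.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\Rightarrow$(ii). By Lemma \ref{lem:reduced} there is a reduced realization, so Lemmas \ref{lem:edge} and \ref{lem:arc} apply. We need a point $c\in K$ at which the numbers $\rho_p(c)$, for $p$ active, add up to one. Note that three edges which meet pairwise close up to a triangle, which must then be all of $\partial K$.

If all active factors are linear, then $K$ is a polygon, hence a triangle, and any vertex will do. Otherwise there is exactly one non-linear active factor $p$. It then suffices to find a point $c\in K$ with $\rho_p(c)=1$ that lies on every edge.

Suppose $\deg p=2$. There are at most two edges. The conic has multiplicity at most one everywhere on $K$, so by Lemma \ref{lem:edge} it contains both endpoints of each edge. Let $c$ be an endpoint that is common to all edges, or any point of $\partial K$ if there is no edge. Then $\rho_p(c)=1$.

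Suppose $\deg p\geq3$, and take $c$ from Lemma \ref{lem:arc}. By \eqref{eq:bezout}, $p$ has multiplicity at most one at all other points of $K$. By Lemma \ref{lem:edge}, the multiplicities at the endpoints of an edge add up to $\deg p\geq3$. So $c$ is an endpoint of every edge.

(ii)$\Rightarrow$(iii). By Theorem \ref{thm:hv}, $C$ is defined by a pencil $M$ with $\det M=h$. By \eqref{eq:rank} we have $\rk M(c)=1$.

(iii)$\Rightarrow$(iv). Let $M$ be such a pencil. It is injective, as $C$ contains no line. After a congruence, its image contains the identity and the matrix unit $E_{11}$. Complete these to a basis of the image by a matrix whose upper left entry and trace are zero, and diagonalize its lower right block by a unitary. In suitable coordinates on $\R^3$ we then have
$$
M(x_0,x_1,y)=\begin{pmatrix}y&x_1b^*\\x_1b&\diag(x_0-a_ix_1)\end{pmatrix},\qquad\sum_ia_i=0 .
$$
Define $f$ and $J$ by \eqref{eq:f} with $\mu_i=|b_i|^2$. The matrix above is positive definite if and only if $x_0>0$, $x_1/x_0\in J$ and $y/x_0>f(x_1/x_0)$. Taking closures gives $C=E(f,J)$.

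(iv)$\Rightarrow$(i) is Proposition \ref{prop:epi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilation}]
If $A$ has the stated form, then $A_0$ has the dilation property by \cite[Section 3]{lp}. Since $W(A)=W(A_0)$, so does $A$.

Conversely, let $A$ have the dilation property. If $\spn\{I,A,A^*\}$ has dimension at most two, then $A$ is normal and $W(A)$ is a point or a segment. We take for $A_0$ the diagonal matrix formed by the extreme points of $W(A)$.

Otherwise, let $L$ and $C$ be as in Remark \ref{rem:dictionary}, and let $u=(1,0,0)$. By Theorem \ref{thm:main}(ii) and Theorem \ref{thm:hv}, $C$ is defined by a pencil $M=x_0I+x_1M_1+x_2M_2$ with $\det M=h$ that takes a value of rank one. The matrix $A_0=M_1+\ii M_2$ satisfies $W(A_0)=W(A)$, so it remains to show that it is a direct summand of $A$.

By the dilation property, $M=V^*(L\otimes I)V$ for an isometry $V$. Put $D(x)=(L(x)\otimes I)V-VM(x)$. If $x\in C$ and $M(x)v=0$, then $(L(x)\otimes I)Vv=0$ by positivity, so $D(x)v=0$. Hence $D\cdot\adj M$ vanishes on $\partial C$. Its entries are forms of degree $\deg h$, so they are constant multiples of $h$. Since $D(u)=0$ and $h(u)\neq0$, they are zero. Thus $D=0$, and $A_0$ is unitarily equivalent to a direct summand of $A\otimes I$. The irreducible summands of $A_0$ are pairwise inequivalent, because $h$ is square-free. Each of them occurs in $A\otimes I$, hence in $A$, and therefore their direct sum $A_0$ occurs in $A$.
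\end{proof}

The last proof magnifies $C$ around an extreme point, and uses two known facts. First, there is a matrix in $\Mat_2(\C)\otimes\Mat_4(\C)$ which is positive semidefinite and has a positive semidefinite partial transpose, but is not separable, i.e.\ not a sum of tensor products of positive semidefinite matrices \cite{wor,hor}. Second, a matrix-valued quadratic form in two real variables which is positive semidefinite everywhere equals $(t_1c_1+t_2c_2)^*(t_1c_1+t_2c_2)$ for some matrices $c_1,c_2$. This is a case of the matrix Fej\'er--Riesz theorem \cite{rr}.

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Assume $\cS_4(L)=C_4^{\min}$. The cone of separable matrices is closed. So after adding a small multiple of the identity and applying a congruence in the second factor, we may write the non-separable matrix above as
$$
\varrho=\begin{pmatrix}I&T\\T^*&Y\end{pmatrix},\qquad Y\geqslant T^*T,\quad Y\geqslant TT^* .
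$$
Write $T=T_1+\ii T_2$ with $T_1,T_2$ Hermitian. Then $N=T_1T_2-T_2T_1$ and $\Delta=Y-T_1^2-T_2^2$ satisfy $\Delta\pm\ii N\geqslant0$. For $i,j\in\{1,2\}$ set $T_{ij}=\frac12(T_iT_j+T_jT_i+\delta_{ij}\Delta)$. These matrices are Hermitian and satisfy $T_{12}=T_{21}$, $T_{11}+T_{22}=Y$ and
\begin{equation}\label{eq:moments}
(T_{ij})_{i,j}-(T_iT_j)_{i,j}=\frac12\begin{pmatrix}\Delta&-N\\N&\Delta\end{pmatrix}\geqslant0 .
\end{equation}

The set $\ext K$ has a nonempty relatively open subset $\Sigma$ that is an analytic manifold of dimension $e\geq2$. By Lemma \ref{lem:round} there are $x\in\Sigma$ and a linear form $\ell$ with $\ell(x)=0$ and $\ell(y)\geq|y-x|^2$ for all $y\in K$. The Hessian of $\ell|_\Sigma$ at $x$ is thus positive definite. Choose linear forms $\xi_1,\ldots,\xi_e$ that vanish at $x$ and give local coordinates on $\Sigma$ in which $\ell=\sum_i\xi_i^2+O(|\xi|^3)$. The point of $\Sigma$ with coordinates $(t_1,t_2,0,\ldots,0)$ has an expansion
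$$
\sigma(t)=x+\sum_it_ia_i+\sum_{i,j}t_it_ja_{ij}+O(|t|^3),\qquad a_{12}=a_{21},
$$
where $\xi_i(a_j)=\ell(a_{ij})=\delta_{ij}$ and $\ell(a_i)=0$. Fix $\eta>0$ and put
$$
X_\varepsilon=x\otimes I+\varepsilon\sum_ia_i\otimes T_i+\varepsilon^2\Big(\sum_{i,j}a_{ij}\otimes T_{ij}+\eta\,u\otimes I\Big).
$$

We claim that $L(X_\varepsilon)\geqslant0$ for small $\varepsilon>0$. After a congruence we have
$$
L(x)=\begin{pmatrix}I&0\\0&0\end{pmatrix},\quad
L(a_i)=\begin{pmatrix}*&b_i\\b_i^*&0\end{pmatrix},\quad
L(a_{ij})=\begin{pmatrix}*&*\\ *&\Lambda_{ij}\end{pmatrix},\quad
L(u)=\begin{pmatrix}*&*\\ *&U\end{pmatrix}
$$
with $U>0$. The zero block in $L(a_i)$ is forced by $L(\sigma(\pm t))\geqslant0$. Taking the Schur complement in $L(\sigma(t))\geqslant 0$ shows that $\sum_{i,j}t_it_j(\Lambda_{ij}-b_i^*b_j)\geqslant0$ for all $t\in\R^2$. We write this form as $\sum_{i,j}t_it_jc_i^*c_j$. Using $T_{12}=T_{21}$ and then \eqref{eq:moments}, we get
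$$
\sum_{i,j}\Lambda_{ij}\otimes T_{ij}=\sum_{i,j}(b_i^*b_j+c_i^*c_j)\otimes T_{ij}\geqslant\sum_{i,j}b_i^*b_j\otimes T_iT_j .
$$
The upper left block of $L(X_\varepsilon)$ is $I+O(\varepsilon)$, and its Schur complement is
$$
\varepsilon^2\Big(\sum_{i,j}\Lambda_{ij}\otimes T_{ij}-\sum_{i,j}b_i^*b_j\otimes T_iT_j+\eta\,U\otimes I\Big)+O(\varepsilon^3).
$$
This is positive definite for small $\varepsilon$, which proves the claim. Hence $X_\varepsilon\in C_4^{\min}$.

On a neighbourhood of $x$ in $\ext K$ we have $\xi_1^2+\xi_2^2\leq(1+\eta)\ell$. Outside this neighbourhood $\ell$ is bounded away from zero. So there is $R>0$ with $\xi_1^2+\xi_2^2\leq(1+\eta)\ell\,(1+R\ell)$ on all of $\ext K$. This shows that the pencil
$$
F_\varepsilon=\begin{pmatrix}\lambda+R\ell&(\xi_1+\ii\xi_2)/\varepsilon\\(\xi_1-\ii\xi_2)/\varepsilon&(1+\eta)\ell/\varepsilon^2\end{pmatrix}
$$
is positive. Therefore $F_\varepsilon(X_\varepsilon)$ is separable, and so is
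$$
\lim_{\varepsilon\to0}F_\varepsilon(X_\varepsilon)=\begin{pmatrix}I&T\\T^*&(1+\eta)\big(Y+\eta\,\ell(u)I\big)\end{pmatrix}.
$$
Letting $\eta\to0$, we find that $\varrho$ is separable, a contradiction.
\end{proof}

\begin{remark}
($i$) By Theorem \ref{thm:dilation}, a unitarily irreducible matrix $A$ of size $n\geq2$ has the dilation property if and only if $\operatorname{Re}(e^{\ii\theta}A)$ has an eigenvalue of multiplicity $n-1$ for some real $\theta$.

($ii$) Condition (ii) of Theorem \ref{thm:main} is easy to check. It holds for a half disc. It fails for a quarter disc, for a lens bounded by two different circles, and for the convex oval of a smooth cubic.

($iii$) Suppose $\dim K\geq2$ and $C^{\min}$ has a realization. If $K$ is strictly convex, then $\dim K=2$ by Theorem \ref{thm:curve}. If $K$ has a unique supporting hyperplane at each boundary point, then $K$ is an ellipse. Indeed, the semialgebraic Gauss map sends $\ext K$ onto the sphere, so again $\dim K=2$. The cone $E(f,J)$ has a unique supporting plane at $(0,0,1)$ only if $J=\R$, and then $f$ is a multiple of $t^2$.

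($iv$) Starting from a simplex cone and iterating Proposition \ref{prop:epi}, one obtains non-polyhedral cones with a realization in every dimension $d\geq3$. So the bound in Theorem \ref{thm:curve} is attained in all these dimensions.
\end{remark}

\section{Appendix}

This section contains the two facts from convex geometry that were used above. Neither of them involves a realization. Circumscribed conics were already used as pencils of size two in the treatment of polygons in \cite{fnt}.

\begin{lemma}\label{lem:conic}
In the setting of Section \ref{sec:curves}, let $p,p'$ be non-linear active factors with disjoint regular arcs $\alpha,\alpha'$. Assume that $p\neq p'$ or $\deg p\geq3$. Then there is a positive pencil of size two that is singular at exactly three points of $K$, among them a point of $\alpha$ and a point of $\alpha'$. The three points are linearly independent, and the pencil has rank one at each of them.
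\end{lemma}
\begin{proof}
A nondegenerate conic that meets both arcs meets each of them in a finite set. Otherwise it would be one of the two curves and meet the regular arc of the other, so that $p=p'$ and $\deg p=2$.

For $x\in\alpha\cup\alpha'$ let $\ell_x$ be the linear form defining the tangent at $x$, scaled to $\ell_x(u)=1$. It is positive on $K\setminus\{x\}$ and vanishes to order exactly two along $\partial K$ at $x$. For $(x,y)\in\alpha\times\alpha'$ put $m=\det(x,y,\cdot)$. The function $g=m^2/(\ell_x\ell_y)$ extends continuously to $\partial K$, and the extension is analytic near $x$ and $y$. Let $\kappa>0$ be its maximum, and set
$$
F_{xy}=\begin{pmatrix}\kappa\ell_x&m\\m&\ell_y\end{pmatrix},\qquad Q_{xy}=\det F_{xy}=\kappa\ell_x\ell_y-m^2 .
$$
The pencil $F_{xy}$ is positive semidefinite on $\partial K$, hence positive. Evaluating at $x$ and $y$ shows that $\ell_x,\ell_y,m$ are linearly independent. So $F_{xy}$ is an isomorphism onto the real symmetric $2\times2$ matrices, and $Q_{xy}$ is nondegenerate. Consequently $F_{xy}$ has rank one at each zero of $Q_{xy}$ in $K$, and any three such zeros are linearly independent. Both $x$ and $y$ are zeros. We show that for generic $(x,y)$ there is exactly one more.

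\emph{There are at most three zeros.} The map $(x,y)\mapsto Q_{xy}$ is semialgebraic, and by the first paragraph the induced map to the projective space of conics has finite fibres. So on a dense open subset of $\alpha\times\alpha'$ the first map is differentiable and the second is an immersion. There the quadratic forms $Q_{xy}$, $\partial_xQ_{xy}$, $\partial_yQ_{xy}$ are linearly independent. If $z\in K$ and $Q_{xy}(z)=0$, then the nonnegative function $(x',y')\mapsto Q_{x'y'}(z)$ has a minimum at $(x,y)$, so all three forms vanish at $z$. But the quadratic forms vanishing at four points, no three of them collinear, form a space of dimension two.

\emph{There is a third zero.} If $x$ and $y$ are the only zeros, then $g$ attains its maximum at $x$ or at $y$. By symmetry it suffices to show that the semialgebraic set $\mathcal B$ of pairs for which the maximum is attained at $x$ has dimension at most one.

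For $(x,y)\in\mathcal B$, the form $Q_{xy}=\ell_x\ell_y(\kappa-g)$ vanishes to order at least four along $\alpha$ at $x$. The forms $\lambda^2,\lambda m,\lambda\ell_x,m\ell_x$ vanish there to the orders $0,1,2,3$. So the quadratic forms vanishing to order at least four form a space of dimension two, which is spanned by $Q_{xy}$ and $\ell_x^2$. If also $(x,y')\in\mathcal B$, we thus have
$$
Q_{xy'}=aQ_{xy}+b\ell_x^2 .
$$
The differentials of $Q_{xy}$ and $Q_{xy'}$ at $x$ are positive multiples of $\ell_x$, so $a>0$. Evaluation at $y$ gives $b\geq0$, and evaluation at $y'$ gives $b\leq0$. Hence $y'$ lies on the conic $Q_{xy}=0$. For each $x$ this leaves only finitely many $y'$, and so $\dim\mathcal B\leq1$.
\end{proof}

The second fact is the usual argument behind Straszewicz's theorem.

\begin{lemma}\label{lem:round}
The points $x\in K$ that admit a linear form $\ell$ with $\ell(x)=0$ and $\ell(y)\geq|y-x|^2$ for all $y\in K$ form a dense subset of $\ext K$.
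\end{lemma}
\begin{proof}
Such points are exposed, hence extreme. A point $x\in K$ of maximal distance from a given $o\in\R^d$ has this property, with the linear form that equals $2\langle o-x,y-x\rangle$ for $y\in K$. For $o=-rw$ with $r>0$, this point maximizes $\langle w,y\rangle+|y|^2/(2r)$ over $K$. Letting $r\to\infty$, we see that the points in question have the same support function as $K$. So $K$ is the convex hull of their closure, and this closure contains $\ext K$.
\end{proof}

\end{document}
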